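# Horn fillers for $n$-quasi-categories and cellular models of $(r,m)$-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $1\le n\le\omega$, we prove that a $\Theta_n$-set is an $n$-quasi-category if and only if its inner horns and special outer horns have fillers. We describe fibrations, truncatedness and invertibility above a given dimension by similar filling conditions. We then show that $\Theta_n$-sets model $(r,m)$-categories for all $r$ and all $m\le n$, with Quillen equivalences induced by the inclusions $\Theta_l\to\Theta_n$. This extends the main theorems of Brittes and proves the statement he proposed at the end of his paper.

## 1. Introduction

### Previous results

Ara [A] constructed a model structure $\mathcal Q_n$ on $\Theta_n$-sets, equivalent to Rezk's model [R] for $(\infty,n)$-categories. Its fibrant objects are the *$n$-quasi-categories*.

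For finite $n$, Brittes [Br] localised $\mathcal Q_n$ to model $(n+k,n)$-categories, spaces and $(n+k)$-types. In the last two cases he proved that $\Delta\to\Theta_n$ induces a Quillen equivalence [Br, Theorems 6.10, 6.17]. He left open the corresponding statement for $(m+k,m)$-categories with $m\le n$. Campbell [Ca, Theorem 11.14] had treated $(\infty,1)$-categories for $n=2$.

The proposal to define weak higher categories by filling horns in $\Theta$-sets is due to Joyal [J1] and Berger [Be]. To my knowledge, the best results relating it to $\mathcal Q_n$ are these.

- For $n=2$, Maehara [M1] characterised the fibrant objects, and the fibrations between them, by inner horns and Oury's equivalence extensions [O]. He also showed that certain special outer horn inclusions are trivial cofibrations [M2, Appendix C].
- For general $n$, Gindi [G, §1.3] gave a horn characterisation for the *horizontal* model structure, which imposes no Segal or completeness condition on hom-objects.
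- For $n=1$, Campbell and Lanari [CL] proved Joyal's characterisation of truncated objects by boundary fillers.

### Definitions

Throughout, $1\le n\le\omega$, $\Theta_\omega=\bigcup_n\Theta_n$ and $\omega-1=\omega$. Ara's definition of $\mathcal Q_n$ makes sense for $n=\omega$ (see §2.2).

The category $\Theta_0$ is terminal, with object $[0]$. An object of $\Theta_n$ is $\theta=[p](c_1,\dots,c_p)$ with $c_i\in\Theta_{n-1}$. It is a planar tree with $\dim\theta=p+\sum\dim c_i$ edges. A morphism $[q](d_1,\dots,d_q)\to\theta$ consists of $\alpha:[q]\to[p]$ and *components* $d_j\to c_i$ for $\alpha(j-1)<i\le\alpha(j)$. It is *inner* if $\alpha$ preserves both endpoints and all components are inner.

We identify objects with representable presheaves. A *face* is a monomorphism of $\Theta_n$, and a *hyperface* is a face of codimension one. For a hyperface $\delta$ of $\theta$, the *horn* $\Lambda^\delta\theta$ is the union of all proper faces other than $\delta$. It is *inner* if $\delta$ is, and *outer* otherwise.

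An outer hyperface deletes a leaf which is the first or last child of its parent. Its *height* $h$ is the height of that leaf, and it has a retraction $\sigma_\delta$ collapsing the leaf. A formal description is in §6.

The *globes* are $D_0=[0]$ and $D_h=[1](D_{h-1})$. Let $J=J_1$ be the nerve of the free isomorphism, and $J_h$ its $(h-1)$-fold suspension. Suspending $\Delta^1\to J$ and $e:\{0\}\to J$ gives
$$j_h:D_h\to J_h,\qquad e_h:D_{h-1}\to J_h .$$
An *$h$-cell* $D_h\to X$ is *invertible* if it extends along $j_h$.

Let $\delta$ be outer of height $h$. An $h$-cell $w$ of $\theta$ is *collapsed* if $\sigma_\delta w$ is degenerate. A map $\Lambda^\delta\theta\to X$ is a **special outer horn** if it sends every collapsed $h$-cell of $\Lambda^\delta\theta$ to an invertible cell.

### New results

**Theorem A.** *Let $1\le n\le\omega$.*

1. *A $\Theta_n$-set is an $n$-quasi-category if and only if all its inner horns and special outer horns have fillers.*
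2. *A map $g:X\to Y$ into an $n$-quasi-category is a fibration if and only if it has the right lifting property for inner horns, for special outer horns $\Lambda^\delta\theta\to X$ with $\theta$ not a globe, and for the maps $e_h$.*

For example, take $\theta=[2]([1],[0])$. A special horn consists of a triangle exhibiting $w$ as a composite of $u$ and $v$, together with invertible 2-cells $u\cong u'$ and $w\cong w'$. A filler exhibits $w'$ as a composite of $u'$ and $v$. Such fillers do not always exist in $J_2$, although nerves of strict $n$-categories have inner fillers [Be]. So the special horns cannot be omitted when $n\ge2$.

Call an $n$-quasi-category $X$ *$(-2)$-truncated* if $X\to *$ is a weak equivalence. For $r\ge-1$, call it *$r$-truncated* if all hom-objects $X(x,y)$ are $(r-1)$-truncated. For $n=1$, $X(x,y)$ means the usual Kan complex. For $r\ge n$ this is Brittes's notion. Every object counts as $\infty$-truncated.

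**Theorem B.** *Let $0\le m\le n$ and $-2\le r\le\infty$, and let $X$ be an $n$-quasi-category.*

1. *All $h$-cells of $X$ with $h>m$ are invertible if and only if all outer horns of height $>m$ in $X$ have fillers.*
2. *For finite $r$, the following are equivalent:*
   - *$X$ is $r$-truncated;*
   - *every $\partial\theta\to X$ with $\dim\theta\ge r+2$ extends to $\theta$;*
   - *$X\to\operatorname{cosk}_{r+1}X$ is a trivial fibration.*
3. *The $r$-truncated objects satisfying the conditions in (1) are the fibrant objects of a cartesian model structure $\mathcal Q_n^{r,m}$. It is the left Bousfield localisation of $\mathcal Q_n$ at the maps $D_h\to D_{h-1}$ for $h>m$ and $\partial\theta\to\theta$ for $\dim\theta\ge r+2$.*

**Theorem C.** *For $1\le l\le n\le\omega$, $0\le m\le l$ and $-2\le r\le\infty$, the inclusion $\iota:\Theta_l\to\Theta_n$ induces a Quillen equivalence*
$$\iota_!:\mathcal Q_l^{r,m}\rightleftarrows\mathcal Q_n^{r,m}:\iota^*.$$

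Brittes's two equivalences are the case $l=1$, $m=0$, $n<\omega$, $r\ge n$. The case $l=m$ proves his proposed statement.

The main new results are Theorem A, for which I know of no earlier analogue when $n\ge3$, and the filling criteria of Theorem B. For $m=0$ they identify Brittes's $n$-quasi-groupoids with the $\Theta_n$-sets in which all horns have fillers. That Kan condition goes back to Berger [Be].

The method is to transpose a cellular lifting problem into a simplicial one over $\Delta^p$. Its only obstruction then lies in a hom-object, where induction applies.

## 2. Preliminaries

Write $\widehat\Theta_n$ for the presheaf category, $\partial_\theta:\partial\theta\to\theta$ for boundary inclusions, and $\partial_p,\lambda^p_k$ for simplicial boundary and horn inclusions. Write $I_p\subset\Delta^p$ for the spine and $\hat\times$ for the pushout-product.

"Lifts against" means "has the right lifting property with respect to". A class is *saturated* if it is closed under pushouts, transfinite composites and retracts, and $\operatorname{sat}$ denotes saturation. A class of monomorphisms has *cancellation* if it contains $v$ whenever it contains $u$ and $vu$.

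The inclusion $\iota:\Theta_l\to\Theta_n$ has a left adjoint $\tau$, which cuts a tree at height $l$. Hence $\iota_!=\tau^*$ is fully faithful and preserves limits and colimits. We regard simplicial sets as $\Theta_n$-sets in this way.

### 2.1 Box products

We use the intertwiner of Rezk [R], in the form developed by Oury [O] and Gindi [G]. Let $K\to\Delta^p$ be a simplicial map and $A_1,\dots,A_p\in\widehat\Theta_{n-1}$. An element of $K[A]=K[A_1,\dots,A_p]$ of shape $[q](d_1,\dots,d_q)$ consists of

- a simplex $x\in K_q$, lying over some $\alpha:[q]\to[p]$;
- elements $b_i\in A_i(d_j)$ for $\alpha(j-1)<i\le\alpha(j)$.

Thus $\Delta^p[c_1,\dots,c_p]=[p](c_1,\dots,c_p)$. The *suspension* is $\Sigma A=\Delta^1[A]$. The functors $\iota_!$ commute with box products.

For inclusions $u:K\subset L$ over $\Delta^p$ and $f_i:A_i\subset B_i$, put
$$u[f]=u[f_1,\dots,f_p]:\quad K[B]\cup\bigcup_i L[B_1,\dots,A_i,\dots,B_p]\ \subset\ L[B].$$
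An element $(x,b)$ lies outside the domain exactly when $x\notin K$, the map $\alpha$ preserves endpoints, and $b_i\notin A_i$ for all $i$. Comparing complements gives (B1)–(B3).

**(B1)** We have $\Sigma f=\partial_1[f]$, and $\partial_\theta=\partial_p[\partial_{c_1},\dots,\partial_{c_p}]$ for $\theta=[p](c)$.

**(B2)** Suppose $L\to\Delta^p$ factors through $\beta:\Delta^q\to\Delta^p$. Then $L[A]=L[A']$, where $A'_j=\prod_{\beta(j-1)<i\le\beta(j)}A_i$. If $\beta$ preserves endpoints, then $u[f]=u[f']$, where $f'_j$ is the corresponding pushout-product; the empty pushout-product is $\partial_0$. Otherwise $u[f]$ is an identity.

**(B3)** For a simplicial set $N$ and a simplicial monomorphism $v$, we have $K[A]\times N=(K\times N)[A]$ and $u[f]\hat\times v=(u\hat\times v)[f]$.

**(B4)** The functor $K[A]$ preserves colimits in $K$. It preserves connected colimits in each $A_i$, since an element involves at most one $b_i$. Consequently, if all arguments of $u[f]$ but one are fixed, the values of the last for which $u[f]$ lies in a given saturated class form a saturated class.

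Fixing all labels but one, we will meet natural inclusions $G(A)\subset F(A)$ of unions of box products. They satisfy $G(B)\cap F(A)=G(A)$ for $f:A\subset B$. Write $\Phi(f)$ for $G(B)\cup F(A)\subset F(B)$. Then
$$G(B)\to F(B)\ \text{ is a pushout of }\ G(A)\to F(A)\ \text{ followed by }\ \Phi(f).\tag{2.1}$$

### 2.2 Quoted results

**(Q1)** [Be, §2], [BR]. The category $\Theta_n$ is an Eilenberg–Zilber Reedy category with degree $\dim$. Its positive maps are the faces. Its *degeneracies* are the maps with $\alpha$ surjective and all components degeneracies.

Every monomorphism is obtained by attaching the missing nondegenerate elements along their boundaries, in order of dimension. An element of a finite product of representables is nondegenerate exactly when it is monic. Equivalently, its maps $\alpha$ are jointly injective and, for each $j$, its components out of $d_j$ form a nondegenerate element.

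**(Q2)** Define spines by $I([p](c))=I_p[I(c_1),\dots,I(c_p)]$. Let $S_n$ consist of the inclusions $I(\theta)\subset\theta$ and the maps $e_h$. The cofibrations of $\mathcal Q_n$ are the monomorphisms, and its weak equivalences form the localiser generated by $S_n$ [Ci]. Ara uses the retractions of the $e_h$, which gives the same localiser.

A map with fibrant target is a fibration if and only if it lifts against
$$e\hat\times\partial_\theta\quad(\theta\in\Theta_n),\qquad s\hat\times(\{0,1\}\to J)^{\hat\times k}\quad(s\in S_n,\ k\ge0)$$
[A, 2.10 and Theorem 2.14]. For finite $n$, $\mathcal Q_n$ is cartesian [A, Corollary 8.5]. The structure $\mathcal Q_1$ is Joyal's.

**(Q3)** A cofibration is trivial if all fibrations between fibrant objects lift against it [JT, §7]. We also use standard facts on Reedy model structures, function complexes and Bousfield localisation [H].

**(Q4)** We need the following facts about simplicial sets.

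(a) A saturated class of monomorphisms with cancellation contains all inner anodyne maps if it contains the spine inclusions. It contains all anodyne maps if it contains the face maps $\Delta^{q-1}\to\Delta^q$ [JT, Lemmas 3.5, 3.7]. Spine inclusions are inner anodyne, and so are their pushout-products with monomorphisms.

(b) Call a Joyal trivial cofibration *tight* if it is bijective on vertices. By Joyal's lifting theorem [J2], the map
$$\Lambda^p_0\cup_{\Delta^{\{0,1\}}}J\to\Delta^p\cup_{\Delta^{\{0,1\}}}J\qquad(p\ge2)$$
and its mirror image are tight. So is $j_1\hat\times\partial_p$ for $p\ge1$. The latter expresses the standard fact that, for a quasi-category $E$, the map $E^J\to E^{\Delta^1}$ is a trivial fibration onto the full subcategory of isomorphisms.

(c) Let $\tilde\Delta^q$ be the nerve of the contractible groupoid on $\{0,\dots,q\}$, and let $k_!\dashv k^!$ be the adjunction with $k_!\Delta^q=\tilde\Delta^q$. Then $\tilde\partial_q:=k_!\partial_q$ is the inclusion of the simplices missing a vertex. For a Kan complex $E$, the map $k^!E\to E$ is a trivial fibration [JT, §1].

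(d) For $r\ge-1$, the hom-spaces of a quasi-category are $(r-1)$-types if and only if it lifts against $\partial_q$ for all $q\ge r+2$ [CL, Proposition 3.12]. For $r\ge-2$, the same lifting property characterises $r$-types among Kan complexes.

The next observation is known from work of Stevenson.

**Lemma 2.1.** *A tight map whose target is a quasi-category is inner anodyne.*

*Proof.* Factor it as an inner anodyne map followed by an inner fibration. The latter is an equivalence of quasi-categories that is bijective on objects. It is therefore an isofibration, hence a trivial fibration. Apply the retract argument. ∎

## 3. Horizontal horns

Let $H_n$ be the set of maps $\lambda^p_k[\partial_{c_1},\dots,\partial_{c_p}]$ with $0<k<p$. These are the horizontal horns of Oury and Gindi; they may omit several faces. This section overlaps with [G] and [Br], and we include the short proofs.

**Lemma 3.1.** *If $u:K\to L$ is an inner anodyne map over $\Delta^p$, then all maps $u[f]$ and $K[A]\to L[A]$ lie in $\operatorname{sat}H_n$.*

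*Proof.* By (B4) and (B2), we may assume $u=\lambda^q_k$ over $\Delta^q$. The first claim then follows from (B4) and (Q1). Every simplex outside $\Lambda^q_k$ preserves endpoints, so $K[A]\to L[A]$ is $u[\varnothing\to A_1,\dots,\varnothing\to A_q]$. ∎

By Lemma 2.1, (B1) and (B3), it follows that
$$e\hat\times\partial_\theta=(\partial_p\hat\times e)[\partial_{c_1},\dots,\partial_{c_p}]\in\operatorname{sat}H_n\qquad(\theta\ne[0]).\tag{3.1}$$

**Lemma 3.2.** *A saturated class $\mathcal W$ of monomorphisms that has cancellation and contains the spine inclusions contains $H_n$.*

*Proof.* *Step 1.* The map $I(\theta)\to I_p[c]$ is a composite of pushouts of the spine inclusions $\Sigma I(c_i)\to\Sigma c_i$. By cancellation, $I_p[c]\to\Delta^p[c]$ lies in $\mathcal W$.

*Step 2.* We show that $I_p[A]\to\Delta^p[A]$ lies in $\mathcal W$ for all labels. Use induction on $p$, and generalise one label at a time. Write $G(A)\to F(A)$ for the map as a function of that label. It lies in $\mathcal W$ for representable $A$. It also does for $A=\varnothing$, when it is a disjoint union of two such maps with smaller $p$.

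We claim $\Phi(\partial_c)\in\mathcal W$, by induction on $\dim c$. The inductive hypothesis gives $\Phi(\varnothing\to\partial c)\in\mathcal W$. By (2.1), $G(\partial c)\to F(\partial c)$ lies in $\mathcal W$. Then (2.1) and cancellation give the claim. Hence $\Phi(\varnothing\to A)$, and so $G(A)\to F(A)$, lies in $\mathcal W$ for every $A$.

*Step 3.* Consider the simplicial monomorphisms $K\to L$ such that $K[A]\to L[A]$ lies in $\mathcal W$ for every $L\to\Delta^p$ and all labels. This class is saturated and has cancellation. It contains the spine inclusions by Step 2 and (B2). By (Q4a), it contains the inner horn inclusions.

*Step 4.* If $K[A]\to L[A]$ lies in $\mathcal W$ for all labels, then so does every $(K\to L)[f]$. To see this, apply (2.1) and cancellation to each variable in turn. ∎

**Corollary 3.3.**

(a) *If $u:K\to L$ over $\Delta^p$ is tight, then all $K[A]\to L[A]$ and $u[f]$ are trivial cofibrations.*

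(b) *For an inclusion $A\subset A'$ in one label, $\Delta^p[\dots A\dots]\cup\Sigma A'\to\Delta^p[\dots A'\dots]$ is a trivial cofibration.*

*Proof.* (a) Factor $L\to\Delta^p$ as an inner anodyne map $L\to N$ followed by an inner fibration. Then $K\to N$ is inner anodyne by Lemma 2.1. Apply Lemmas 3.1 and 3.2, two-out-of-three, and Step 4.

(b) By (a), the inclusions of $I_p[\dots A'\dots]$ into the source and the target are trivial cofibrations. For the source, the inclusion is a pushout of $I_p[\dots A\dots]\to\Delta^p[\dots A\dots]$. ∎

For finite $n$, the following is [Br, Theorem 3.19].

**Proposition 3.4.** *A left adjoint from $\mathcal Q_n$ to a model category is left Quillen if it preserves cofibrations and sends $S_n$ to weak equivalences.*

*Proof.* Let $\mathcal W$ be the class of monomorphisms sent to trivial cofibrations. By Lemma 3.2 and (3.1), it contains all $e\hat\times\partial_\theta$, hence all $e\times T$. If $f\in\mathcal W$, cancellation gives first $f\times J\in\mathcal W$ and then $f\hat\times(\{0,1\}\to J)\in\mathcal W$. By (Q2), the right adjoint preserves fibrant objects and fibrations between them. Conclude by (Q3). ∎

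This has three consequences.

- The functors $\iota_!$ are left Quillen.
- The structure $\mathcal Q_\omega$ is cartesian. Indeed, for $s\in S_\omega$, each $s\hat\times\partial_\theta$ comes from a finite level and so is trivial. Hence $s\times T$ is trivial for every $T$, and $-\times T$ is left Quillen.
- For $n\ge2$, the functor $\Sigma:\mathcal Q_{n-1}\to\partial\Delta^1/\mathcal Q_n$ is left Quillen. Its right adjoint is $(X,x,y)\mapsto X(x,y)$. We write $g_{x,y}$ for the map induced by $g$.

## 4. Transposing lifting problems

Let $g:X\to Y$ be a map in $\widehat\Theta_n$, and let $f_i:A_i\subset B_i$ for $1\le i\le p$. Define a map $g\langle f_1,\dots,f_p\rangle:X\langle B\rangle\to M$ of simplicial sets over $\Delta^p$ as follows. Over a simplex $\Delta^q\to\Delta^p$:

- a simplex of $X\langle B\rangle$ is a map $\Delta^q[B]\to X$;
- a simplex of $M$ is a commutative square from $(\varnothing\to\Delta^q)[f]$ to $g$.

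By cocontinuity, lifting problems of $u[f]$ against $g$ are the same as lifting problems of $u$ against $g\langle f_1,\dots,f_p\rangle$ over $\Delta^p$. By (B2), this map is bijective on simplices over any $\alpha$ that does not preserve endpoints.

Next let $g$ be a fibration, $f:A\subset B$ a monomorphism of $\widehat\Theta_n$, and $a:f\to g$ a commutative square. The objects $(B\times\tilde\Delta^\bullet)\cup_{A\times\tilde\Delta^\bullet}A$ form a cosimplicial resolution of $B$ under $A$ and over $Y$. Let $\operatorname{Lift}(f,a)$ be the Kan complex of maps from this resolution to $X$, under $A$ and over $Y$. It is a homotopy function complex, with the following properties.

**(L1)** If $g$ lifts against $f\hat\times\tilde\partial_q$ for all $q\ge t+2$, then $\operatorname{Lift}(f,a)$ is a $t$-type.

**(L2)** For $A\subset B'\subset B$, restriction of lifts to $B'$ is a Kan fibration. It is trivial if $B'\subset B$ is a weak equivalence. Lifts along a pushout of $f$ are the same as lifts along $f$.

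**(L3)** For $n\ge2$, if $a:\Sigma f\to g$ is adjoint to $a':f\to g_{x,y}$, then $\operatorname{Lift}(\Sigma f,a)\simeq\operatorname{Lift}(f,a')$. Indeed, $\Sigma$ takes a resolution of $B$ under $A$ to one of $\Sigma B$ under $\Sigma A$.

**Proposition 4.1.** *Let $n\ge2$ and $p\ge1$, and let $g$ be a fibration of $\mathcal Q_n$. Let $f_1,\dots,f_p$ be monomorphisms of $\widehat\Theta_{n-1}$, and put $f=f_1\hat\times\cdots\hat\times f_p$. Suppose every $g_{x,y}$ lifts against $f\hat\times\tilde\partial_q$ for all $q\ge p-1$. Then $g$ lifts against $\partial_p[f_1,\dots,f_p]$.*

*Proof.* Transpose a given lifting problem and pull $g\langle f_1,\dots,f_p\rangle$ back along its bottom map. We obtain $E\to\Delta^p$ with a section over $\partial\Delta^p$, which we must extend.

By Corollary 3.3, $E\to\Delta^p$ is an inner fibration. It is an isomorphism over every face not containing both $0$ and $p$. So $E$ is a quasi-category with objects $0,\dots,p$, and each hom-space other than $E(0,p)$ is empty or a point.

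A map $N\to E(0,p)$ is a map $\Delta^{\{0,p\}}\times N\to E$ over $\Delta^p$. By (B2) and (B3), this gives
$$k^!E(0,p)=\operatorname{Lift}(\Sigma f,a),$$
where $a$ is the square determined by the edge $\{0,p\}$. By (Q4c), (L3) and (L1), $E(0,p)$ is a $(p-3)$-type.

If $p=1$, this space is contractible, and any vertex gives the section. If $p\ge2$, all hom-spaces of $E$ are $(p-3)$-types. By (Q4d), $\partial\Delta^p\to E$ then extends to $\Delta^p$. The extension is a section because it is one on vertices. ∎

**Corollary 4.2.** *Let $n\ge2$.*

(a) *If some $f_i$ is a trivial cofibration, so is $\partial_p[f_1,\dots,f_p]$.*

(b) *A fibration $g$ with all $g_{x,y}$ trivial fibrations lifts against every monomorphism that is bijective on vertices.*

*Proof.* Part (a) follows from Proposition 4.1 because $\mathcal Q_{n-1}$ is cartesian. For (b), Proposition 4.1 and (B1) show that $g$ lifts against $\partial_\theta$ for all $\theta\ne[0]$. ∎

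The case $k=1$ of the next lemma is essentially Brittes's cylinder theorem [Br, Corollary 3.18].

**Lemma 4.3.** *If a monomorphism $v$ is bijective on vertices, then $j_k\hat\times v$ is a trivial cofibration. In particular, each $\operatorname{Lift}(j_k,a)$ is empty or contractible.*

*Proof.* For $k=1$, we reduce to $v=\partial_\theta$ with $\theta\ne[0]$. The map is then $(\partial_p\hat\times j_1)[\partial_{c_1},\dots,\partial_{c_p}]$, so (Q4b) and Corollary 3.3 apply.

Let $k\ge2$, and let $f$ be a monomorphism of $\widehat\Theta_{n-1}$. Splitting $\Delta^1\times\Delta^1$ into two triangles gives
$$\Sigma B\times\Sigma B'=\Delta^2[B,B']\cup_{\Sigma(B\times B')}\Delta^2[B',B].$$
Hence $j_k\hat\times\Sigma f$ is a pushout of $\lambda^2_1[j_{k-1},f]$ followed by a pushout of $\partial_2[f,j_{k-1}]$. The first map is trivial by Corollary 3.3. The second is trivial by Proposition 4.1 and induction, since $f\hat\times\tilde\partial_q$ is bijective on vertices for $q\ge1$.

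So, for any fibration $X\to Y$, the fibration $X^{J_k}\to X^{D_k}\times_{Y^{D_k}}Y^{J_k}$ lifts against all $\Sigma f$. By Corollary 4.2(b), it lifts against $v$. This proves the first assertion. The second follows from (L1). ∎

## 5. A first description of the fibrations

For a class $\mathcal S$ of monomorphisms of $\widehat\Theta_{n-1}$, let $V\mathcal S$ consist of the maps
$$\partial_p[\partial_{c_1},\dots,\partial_{c_{i-1}},f,\partial_{c_{i+1}},\dots,\partial_{c_p}],\qquad 1\le i\le p,\quad f\in\mathcal S.$$
Put $\mathcal J_0=\varnothing$ and
$$\mathcal J_n=\{e\}\cup H_n\cup V\mathcal J_{n-1}.$$
The set $\mathcal J_\omega=\bigcup_n\iota_!\mathcal J_n$ satisfies the same equation. For $n=2$, the next theorem is Maehara's [M1].

**Theorem 5.1.** *The maps in $\mathcal J_n$ are trivial cofibrations. A map $g:X\to Y$ with $Y$ fibrant is a fibration if it lifts against $\mathcal J_n$.*

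*Proof.* The first assertion follows by induction from Lemma 3.2 and Corollary 4.2(a), and for $n=\omega$ by applying $\iota_!$. We prove the second by induction on $n$, treating $\omega$ last.

*Claim: for $n\ge2$ and $s:A\to B$ in $S_{n-1}$, the map*
$$g\langle s\rangle:X\langle B\rangle\to M=X\langle A\rangle\times_{Y\langle A\rangle}Y\langle B\rangle$$
*is a trivial fibration.*

Let $g'$ be any of $g$, $X\to *$, $Y\to *$. All three lift against $\mathcal J_n$. For $f\in\mathcal J_{n-1}$ and any $\Delta^q\to\Delta^1$, (B2) shows that $\partial_q[f]$ is an identity or has the form
$$\partial_q[\partial_0,\dots,f,\dots,\partial_0]\in\mathcal J_n.$$
So $g'\langle f\rangle$ is a trivial fibration. By (B4), this holds for all $f\in\operatorname{sat}\mathcal J_{n-1}$.

There is a map $t:B\to C$ such that both $t$ and $ts$ lie in $\operatorname{sat}\mathcal J_{n-1}$. For finite $n$, choose $t$ in this class by the small object argument, with $C$ lifting against $\mathcal J_{n-1}$. By induction, $C$ is fibrant. Factor $ts$ as a map in $\operatorname{sat}\mathcal J_{n-1}$ followed by a map lifting against $\mathcal J_{n-1}$. The latter is a fibration by induction. Since $ts$ is a trivial cofibration, it is a retract of the former. For $n=\omega$, the map $s$ comes from a finite level; choose $t$ there and apply $\iota_!$.

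Now $X\langle C\rangle\to X\langle B\rangle$ is a trivial fibration. Its composite with $g\langle s\rangle$ is also one, being $g\langle ts\rangle$ followed by a pullback of $Y\langle C\rangle\to Y\langle B\rangle$. A section of the first map exhibits $g\langle s\rangle$ as a retract of this composite. The claim follows.

By the claim, $g$ lifts against $\Sigma s\hat\times v=(\partial_1\hat\times v)[s]$ for every simplicial monomorphism $v$.

We now check the conditions in (Q2). By (3.1), $g$ lifts against all $e\hat\times\partial_\theta$, hence against all $e_1\hat\times v$. The maps $e_h=\Sigma e_{h-1}$ for $h\ge2$ are covered by the claim.

A spine inclusion is a composite of pushouts of the maps $\Sigma(I(c_i)\to c_i)$, followed by $I_p[c]\to\Delta^p[c]$. The former maps are covered by the claim, or are identities if $n=1$. The pushout-product of the last map with $v$ lies in $\operatorname{sat}H_n$, by (B3), (Q4a) and Lemma 3.1. ∎

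## 6. Inner horns

By (Q1) and induction, a nondegenerate element of $c_1\times\dots\times c_k$ has dimension at most $\sum\dim c_i$. Counting dimensions, a hyperface $\delta$ of $[p](c)$ therefore has one of three forms. Components not mentioned are identities.

**(i)** The map $\alpha$ is the identity, and one component is a hyperface $\delta'$ of $c_i$. Then $\delta$ is inner exactly when $\delta'$ is. Its horn inclusion is $\partial_p[\partial_{c_1},\dots,\lambda',\dots,\partial_{c_p}]$, where $\lambda'$ is the horn inclusion of $\delta'$. If $\delta'$ is outer of height $h-1$, then $\delta$ has height $h$, and $\sigma_\delta$ is induced by $\sigma_{\delta'}$.

**(ii)** The map $\alpha$ omits a vertex $0<k<p$, and the components into $c_k,c_{k+1}$ form a nondegenerate element of dimension $\dim c_k+\dim c_{k+1}$. Its two projections are degeneracies, since otherwise it would lie in a smaller product. Degeneracies are inner, so $\delta$ is inner.

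**(iii)** We have $c_1=[0]$ and $\alpha$ omits $0$, or the mirror image of this. Here $\delta$ is outer of height $1$, and $\sigma_\delta$ identifies $0$ and $1$. The horn inclusion is $\lambda^p_0[\partial_{c_2},\dots,\partial_{c_p}]$, formed over the corresponding degeneracy $\Delta^p\to\Delta^{p-1}$.

Let $P(c,c')$ be the poset, under the face relation, of nondegenerate elements of $c\times c'$ whose two projections are degeneracies. These are the nondegenerate elements outside the domain of $\partial_c\hat\times\partial_{c'}$. Let $P^+(c,c')$ be obtained by adjoining a greatest element $\top$ of dimension $\dim c+\dim c'+1$.

A *pairing* of a finite poset with a dimension function is a linear extension $x_1,y_1,\dots,x_N,y_N$ with $x_i<y_i$ and $\dim y_i=\dim x_i+1$.

**Lemma 6.1.** *Face maps between elements of $P=P(c,c')$ are inner. There are elements $s\in P$ of dimension $\dim c+\dim c'$, and for each of them $P\setminus\{s\}$ has a pairing. Appending $s,\top$ gives a pairing of $P^+$.*

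*Proof.* Use induction on $\dim c+\dim c'$. Write $c=[a](d_1,\dots,d_a)$ and $c'=[b](d'_1,\dots,d'_b)$.

By (Q1), an element of $P$ is a lattice path from $(0,0)$ to $(a,b)$ with steps $(1,0)$, $(0,1)$ and $(1,1)$. A diagonal step across the square $(x,y)$ carries a label in $P(d_x,d'_y)$. We have $z\le z'$ exactly when every vertex of $z$ lies on $z'$ and, on each common diagonal, the label of $z$ is at most that of $z'$.

Such a face map preserves endpoints. Its components are identities, face maps between labels, or projections of labels. It is therefore inner, by induction.

The elements of dimension $\dim c+\dim c'$ are the paths without diagonals, called *shuffles*. Fix a shuffle $s$. For a shuffle $t$, let $|t|$ be the number of squares between $t$ and $s$.

For $z\in P$, replace each diagonal by the corner that puts its square between the new path and $s$. The result $t(z)$ is the unique shuffle above $z$ that maximises $|t|$. Thus $z\le z'$ implies $t(z)=t(z')$ or $|t(z)|>|t(z')|$. The fibre of $z\mapsto t(z)$ over $s$ is $\{s\}$. It suffices to pair each other fibre, and then list the fibres by decreasing $|t|$.

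Let $t\ne s$. Let $Z$ be the set of squares between $t$ and $s$ having two sides on $t$. This set is nonempty. Indeed, regard shuffles as order ideals of squares, and take a maximal element of $t\setminus s$ or a minimal element of $s\setminus t$.

No two squares of $Z$ share an edge of $t$. Such squares would lie in one row or column on opposite sides of $t$, so could not both lie between $t$ and $s$. The corners at $Z$ can therefore be replaced by labelled diagonals independently. Up to a shift of dimension, the fibre over $t$ is
$$\prod_{(x,y)\in Z}P^+(d_x,d'_y).$$
The first factor has a pairing by induction. Repeating that pairing along a linear extension of the product of the other factors gives a pairing of the fibre. ∎

**Proposition 6.2.**

(a) *Inner horn inclusions are trivial cofibrations.*

(b) *Their saturation contains $V^kH_{n-k}$ for all $0\le k<n$.*

(c) *The map $\partial_c\hat\times\partial_{c'}$ is a trivial cofibration followed by a pushout of one boundary inclusion of dimension $\dim c+\dim c'$.*

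*Proof.* Attach the elements of $P\setminus\{s\}$ in the order of a pairing. When $x_i,y_i$ are attached, $y_i$ is monic and these are its only missing faces. So the step is a pushout of an inner horn inclusion. This proves (c), given (a).

The faces of $\theta=[p](c)$ missing from $\lambda^p_k[\partial_{c_1},\dots,\partial_{c_p}]$ form a copy of $P^+(c_k,c_{k+1})$. Let $\delta$ be any hyperface of type (ii) omitting $k$. The same argument factors this member of $H_n$ as pushouts of inner horn inclusions of dimension $<\dim\theta$, followed by $\Lambda^\delta\theta\to\theta$.

Part (a) now follows by induction on dimension, for all $n$ at once. Use Lemma 3.2 and two-out-of-three for type (ii), and Corollary 4.2(a) for type (i).

The factorisation also proves (b) for $H_n$ itself. The general case follows from (B4), since $V$ takes inner horns to inner horns. ∎

## 7. Special outer horns and Theorem A

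**Proposition 7.1.** *Fibrations between fibrant objects lift special outer horns $\Lambda^\delta\theta\to X$ whenever $\theta$ is not a globe.*

*Proof.* Let $\lambda:\Lambda\to\theta$ be the horn inclusion and $h$ its height. For a set $W$ of collapsed $h$-cells of $\Lambda$, let $\lambda_W:\Lambda_W\to\theta_W$ be obtained by gluing a copy of $J_h$ along each member of $W$.

If some $\lambda_W$ is a trivial cofibration, the assertion holds for $\lambda$. Conversely, by (Q3), the assertion implies that $\lambda_W$ is trivial when $W$ contains all collapsed $h$-cells of $\Lambda$. We use induction on $h$.

**Case 1: $h=1$.** Here $\delta$ has type (iii) and $p\ge2$. Take $W$ to be the collapsed edge. Up to mirror image, $\lambda_W=u[\partial_{c_2},\dots,\partial_{c_p}]$, where $u$ is the tight map displayed in (Q4b). Apply Corollary 3.3(a).

For $h\ge2$, the hyperface has type (i). Write
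$$F(A)=\Delta^p[c_1,\dots,A,\dots,c_p],\qquad \Phi(f)=\partial_p[\partial_{c_1},\dots,f,\dots,\partial_{c_p}],$$
with the variable in position $i$. Let $G\subset F$ be the corresponding subfunctor, as in (2.1). Then $\lambda=\Phi(f)$ for an outer horn inclusion $f:A\to c_i$ of height $h-1$.

**Case 2: $c_i$ is not a globe.** By induction, some $f_{W'}$ is a trivial cofibration. Put $A'=A_{W'}$ and $W=\Sigma W'$.

The map $\lambda_W$ is the pushout of $\lambda$ along $F(A)\to F(A)\cup\Sigma A'$. Since $F$ and $G$ preserve pushouts, pushing out further along $F(A)\cup\Sigma A'\to F(A')$ gives $\Phi(f_{W'})$. This last map is trivial by Corollary 4.2(a). The map along which we pushed out is a trivial cofibration by Corollary 3.3(b). Two-out-of-three shows that $\lambda_W$ is trivial.

**Case 3: $c_i=D_k$, where $k=h-1$.** Now $p\ge2$, and $f:D_{k-1}\to D_k$ is the source or target map. Call a subfunctor of $F$ *basic* if it has the form
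$$T(A)=\Delta^I[B_1,\dots,A,\dots,B_p],\qquad I\subset[p],\quad B_j\subset c_j.$$
Basic subfunctors are closed under intersection. Both $F$ and $G$ are finite unions of them.

*Claim. Let $U$ be a finite union of basic subfunctors and $Z$ a fibrant object. If $a:U(D_k)\to Z$ sends all collapsed $h$-cells to invertible cells, then $\operatorname{Lift}(U(j_k),a)$ is contractible.*

First let $U=T$ be basic. If $T$ is constant, there is nothing to prove. Otherwise, (B2) writes it as $T(A)=\Delta^q[\dots,A\times B,\dots]$. Let $B_0$ be the set of vertices of $B$, and consider
$$T(D_k)\subset T(D_k)\cup\Sigma(J_k\times B_0)\subset T(D_k)\cup\Sigma(J_k\times B)\subset T(J_k).$$
The first inclusion glues copies of $J_h$ along collapsed cells. Its space of lifts is contractible, by Lemma 4.3 and the hypothesis. The second inclusion is trivial by Lemma 4.3, as $\Sigma$ is left Quillen. The third is trivial by Corollary 3.3(b). Now apply (L2).

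For a union $U_1\cup U_2$, the space of lifts is the fibre product of those for $U_1$ and $U_2$ over that for $U_1\cap U_2$. The restriction maps are Kan fibrations by (L2). Induction on the number of basic subfunctors proves the claim.

Now take a special lifting problem against $g:X\to Y$, given by
$$a:G(D_k)\cup F(D_{k-1})\to X,\qquad b:F(D_k)\to Y.$$
Since $p\ge2$, every $h$-cell of $\theta$ lies in $G(D_k)$. So $b$ also inverts all collapsed cells.

By the claim, $a|_{G(D_k)}$ extends to $a':G(J_k)\to X$. The restriction map
$$\operatorname{Lift}(F(j_k),b)\to\operatorname{Lift}(G(j_k),ga)$$
is a Kan fibration between contractible complexes, so it is surjective. Hence some $b':F(J_k)\to Y$ extends both $b$ and $ga'$.

The maps $a\cup a'$ and $b'$ give a lifting problem for $\Phi(j_kf)$. This is a trivial cofibration by Corollary 4.2(a), because $j_kf\cong e_k$. Restricting a solution to $F(D_k)$ solves the original problem. ∎

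**Lemma 7.2.** *Suppose $g:X\to Y$ lifts special outer horns whose shape is not a globe. Then it lifts against every member of $V^{h-1}\{e\}$ other than $e_h$.*

*Proof.* Such a member is $\Phi(e)$, where $\Phi$ is a composite of $h-1$ operations $f\mapsto\partial_p[\dots,f,\dots]$. Let
$$F(K)=\Delta^{p_1}[\dots\Delta^{p_{h-1}}[\dots K\dots]\dots]$$
be the corresponding functor of a simplicial set $K$. Put $\theta_0=F(\Delta^0)$, and let $G(K)\subset F(K)$ be the preimage of $\partial\theta_0$. Comparing complements shows that $\Phi(K\subset L)$ is $G(L)\cup F(K)\subset F(L)$. Since $\Phi(e)\ne e_h$, some $p_t\ge2$. Thus no $F(\Delta^q)$ is a globe.

Let $w$ be an $h$-cell of $F(J)$ whose image in $\theta_0$ is degenerate. Then $w$ extends to a map $J_h\to F(J)$ whose projection to $\theta_0$ factors through $D_{h-1}$. This holds for any such iterated functor, by induction on $h$. For $h=1$, every edge of $J$ is invertible. For $h>1$, the cell is an $(h-1)$-cell of a product of labels. Its components in the fixed labels are degenerate and extend constantly, while the remaining component, if present, extends by induction.

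Every map from a globe to $\theta_0$ lands in $\partial\theta_0$. So $w$ is an invertible cell of $G(J)$.

The map $e$ is a countable composite of pushouts of the maps $\lambda^q_0$, $q\ge1$: attach the alternating simplices $(0,1,0,1,\dots)$ in order of dimension. Hence $\Phi(e)$ is a composite of pushouts of the outer horn inclusions $\Phi(\lambda^q_0)$, which have height $h$.

The map $F(\Delta^q)\to\theta_0$ factors through the collapse of this horn's leaf. Its collapsed cells therefore map to invertible cells of $G(J)$, which lies in the domain of $\Phi(e)$. So each successive lifting problem is special. ∎

**Proof of Theorem A.** A fibration into a fibrant object has the stated lifting properties, by Propositions 6.2(a) and 7.1 and because the $e_h$ are trivial cofibrations.

Conversely, $\mathcal J_n$ is the union of the sets $V^kH_{n-k}$ and $V^k\{e\}$ for $0\le k<n$. A map with the stated properties lifts against these, by Proposition 6.2(b) and Lemma 7.2. Theorem 5.1 gives (2).

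For (1), take $Y=*$. The maps $e_h$ and the horn inclusions of globes have retractions, so they impose no condition. ∎

## 8. Proof of Theorem B

**Part (1).** If all cells above dimension $m$ are invertible, then all outer horns of height $>m$ are special, and Theorem A applies. Conversely, by the filtration of $J$ just used, $j_h$ is a composite of pushouts of the outer horn inclusions $\Sigma^{h-1}\lambda^q_0$, $q\ge2$.

**Part (2).** Let $\mathcal C_d$ be the saturated class generated by the trivial cofibrations and the $\partial_\theta$ with $\dim\theta\ge d$. Then $\mathcal C_0$ consists of all monomorphisms, and $\tilde\partial_q\in\mathcal C_q$. Proposition 6.2(c) and cartesianness give
$$\mathcal C_d\hat\times\mathcal C_{d'}\subset\mathcal C_{d+d'}.\tag{8.1}$$

We show by induction on $r$ that a fibrant $X$ is $r$-truncated exactly when it lifts against $\mathcal C_{r+2}$. For $r=-2$ this is clear, and for $n=1$ it follows from (Q4d). Let $r\ge-1$ and $n\ge2$.

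Suppose $X$ lifts against $\mathcal C_{r+2}$. Since $\Sigma\partial_c=\partial_{\Sigma c}$, each $X(x,y)$ lifts against $\mathcal C_{r+1}$. By induction it is $(r-1)$-truncated.

Conversely, let $X$ be $r$-truncated, and let $\theta=[p](c)$ have dimension at least $r+2$. Then $p\ge1$. For $q\ge p-1$, (8.1) gives
$$\partial_{c_1}\hat\times\cdots\hat\times\partial_{c_p}\hat\times\tilde\partial_q\in\mathcal C_{\dim\theta-p+q}\subset\mathcal C_{r+1}.$$
By induction, every $X(x,y)$ lifts against these maps. By Proposition 4.1, $X$ lifts against $\partial_\theta$.

Finally, $\operatorname{cosk}_{r+1}$ is right adjoint to the skeleton functor $\operatorname{sk}_{r+1}$ for the degree $\dim$. So $X\to\operatorname{cosk}_{r+1}X$ lifts against $\partial_\theta$ exactly when $X$ lifts against $\partial\theta\cup\operatorname{sk}_{r+1}\theta\to\theta$. This map is an identity if $\dim\theta\le r+1$, and is $\partial_\theta$ otherwise.

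**Part (3).** The localisation exists because $\mathcal Q_n$ is left proper and combinatorial. A fibrant $X$ is local for a monomorphism $f$ exactly when it lifts against all $f\hat\times\tilde\partial_q$.

By (8.1), locality for the listed boundary inclusions is equivalent to lifting against them. Locality for $D_h\to D_{h-1}$ is equivalent to locality for $j_h$. By Lemma 4.3, that is equivalent to lifting against $j_h$. This identifies the fibrant objects.

If $X$ is local, so is $X^T$ for every $T$. For the boundary inclusions this follows from (8.1). For $j_h$, let $T_0$ be the set of vertices of $T$, and factor $j_h\times T$ as
$$D_h\times T\ \subset\ (D_h\times T)\cup(J_h\times T_0)\ \subset\ J_h\times T.$$
The first map is a pushout of copies of $j_h$, and the second is trivial by Lemma 4.3. Thus $-\times T$ preserves local equivalences. The pushout-product axiom follows by two-out-of-three. ∎

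For finite $r$, the theory can be described using finitely many shapes.

**Corollary 8.1.** *Let $r$ be finite. Every fibrant object of $\mathcal Q_n^{r,m}$ has a trivial fibration onto an $(r+1)$-coskeletal fibrant object. An $(r+1)$-coskeletal object is fibrant if and only if, in dimensions at most $r+2$, it has fillers for inner horns, special outer horns, and outer horns of height $>m$.*

*Proof.* By Theorem B(2), $\operatorname{cosk}_{r+1}X$ is a retract of $X$, so it is fibrant. Boundary inclusions of dimension $\ge r+2$ and horn inclusions of dimension $\ge r+3$ are isomorphisms on $(r+1)$-skeleta. They therefore impose no condition on coskeletal objects. ∎

## 9. Proof of Theorem C

We may assume $l<n$. Put $\mathcal N=\mathcal Q_n^{\infty,l}$. We first show that the left Quillen functor $\iota_!:\mathcal Q_l\to\mathcal N$ is a Quillen equivalence. Its left inverse $\tau_!$ does not preserve monomorphisms, so we resolve it.

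We use two standard facts.

- The latching map at $\theta$ of a diagram $R$ on $\Theta_n$ is $R_!(\partial_\theta)$, where $R_!$ is the cocontinuous extension. So $R_!$ preserves monomorphisms when $R$ is Reedy cofibrant.
- A natural map between cocontinuous, monomorphism-preserving functors is a weak equivalence everywhere if it is one on representables. This follows by skeletal induction and the gluing lemma.

We also use that $I(\theta)$ is the colimit of a finite zigzag of globes and iterated source and target maps. These maps remain monic after applying $\tau$. Colimits of zigzags of monomorphisms preserve objectwise weak equivalences. Moreover, $\tau_!I(\theta)=I(\tau\theta)$. This follows by induction on the truncation height from $I(\theta)=\Sigma I(c_1)\vee\dots\vee\Sigma I(c_p)$; at height $0$ it says that spines are connected.

**Step 1: a homotopy left inverse.** Choose a Reedy cofibrant replacement $R(\theta)\to\tau\theta$ of the diagram $\Theta_n\to\mathcal Q_l$. The induced map $R_!\iota_!\to\tau_!\iota_!\cong\mathrm{id}$ is a weak equivalence on representables, hence everywhere.

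We check that $R_!$ sends $S_n$ to weak equivalences.

- By the zigzag description, $R_!I(\theta)\to I(\tau\theta)$ is a weak equivalence. So $R_!$ inverts spine inclusions, by two-out-of-three.
- For $h\le l$, the map $e_h$ is the image under $\iota_!$ of a weak equivalence, so $R_!$ inverts it.
- For $h>l$, the diagram $[q]\mapsto\tau\Sigma^{h-1}[q]$ is constant at $D_l$. So $R_!\Sigma^{h-1}$ inverts all maps between simplices. By (Q4a), it inverts all anodyne maps, including $e$.

By Proposition 3.4, $R_!$ is left Quillen on $\mathcal Q_n$. It also inverts $D_h\to D_{h-1}$ for $h>l$. Hence it is left Quillen on $\mathcal N$.

**Step 2: it is also a right inverse.** The unit $\theta\to\iota\tau\theta$ is a weak equivalence in $\mathcal N$. For globes this holds by the definition of $\mathcal N$. It follows for spines by the zigzag description, and then for all $\theta$.

In the Reedy model structure on diagrams $\Theta_n\to\mathcal N$, choose a factorisation
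$$\iota_!R(\theta)\sqcup\theta\longrightarrow Q(\theta)\longrightarrow\iota\tau\theta$$
into a cofibration and a weak equivalence. Both summands are Reedy cofibrant and map to $Q$ by objectwise weak equivalences. We obtain natural weak equivalences
$$\iota_!R_!\longrightarrow Q_!\longleftarrow\mathrm{id}.$$
So $\iota_!$ induces an equivalence of homotopy categories, as required.

**Step 3: further localisation.** We use [CL, Theorem A.15]. It says that a Quillen equivalence descends to given Bousfield localisations if a fibrant object of its target is local exactly when its image under the right adjoint is local.

Let $X$ be fibrant in $\mathcal N$. Its cells above dimension $l$ are invertible. For $h\le l$, the objects $X$ and $\iota^*X$ have the same $h$-cells and the same invertible $h$-cells. It remains to show that $X$ is $r$-truncated exactly when $\iota^*X$ is.

We use induction on finite $r$, for all $l\le n$ at once; the case $l=n$ is trivial. For $r=-2$, the right Quillen equivalence $\iota^*$ preserves and reflects weak equivalences between fibrant objects.

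Let $r\ge-1$, and put $H=X(x,y)$. This is an $(n-1)$-quasi-category whose cells above dimension $l-1$ are invertible. If $l\ge2$, then $(\iota^*X)(x,y)$ is the restriction of $H$ to $\Theta_{l-1}$, and the inductive hypothesis applies.

If $l=1$, the underlying quasi-category $\iota^*H$ is a Kan complex. Applying (L3) to $f=\partial_0$ gives
$$k^!\big((\iota^*X)(x,y)\big)\simeq k^!(\iota^*H).$$
By (Q4c), $(\iota^*X)(x,y)\simeq\iota^*H$. By induction, this Kan complex is $(r-1)$-truncated exactly when $H$ is. ∎

## References

[A] D. Ara, *Higher quasi-categories vs higher Rezk spaces*, J. K-Theory 14 (2014); arXiv:1206.4354.

[Be] C. Berger, *A cellular nerve for higher categories*, Adv. Math. 169 (2002).

[BR] J. Bergner and C. Rezk, *Reedy categories and the Θ-construction*, Math. Z. 274 (2013).

[Br] V. Brittes, *Groupoidal and truncated n-quasi-categories*, arXiv:2406.01490.

[Ca] A. Campbell, *A homotopy coherent cellular nerve for bicategories*, Adv. Math. 368 (2020); arXiv:1907.01999.

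[CL] A. Campbell and E. Lanari, *On truncated quasi-categories*, Cah. Topol. Géom. Différ. Catég. 61 (2020); arXiv:1810.11188.

[Ci] D.-C. Cisinski, *Les préfaisceaux comme modèles des types d'homotopie*, Astérisque 308 (2006).

[G] H. Gindi, *Rigidification and the coherent nerve for enriched quasicategories*, arXiv:1810.10075.

[H] P. Hirschhorn, *Model Categories and Their Localizations*, AMS, 2003.

[J1] A. Joyal, *Disks, duality and Θ-categories*, preprint, 1997.

[J2] A. Joyal, *Quasi-categories and Kan complexes*, J. Pure Appl. Algebra 175 (2002).

[JT] A. Joyal and M. Tierney, *Quasi-categories vs Segal spaces*, Contemp. Math. 431 (2007).

[M1] Y. Maehara, *Inner horns for 2-quasi-categories*, Adv. Math. 363 (2020); arXiv:1902.08720.

[M2] Y. Maehara, *The Gray tensor product for 2-quasi-categories*, Adv. Math. 377 (2021); arXiv:2003.11757.

[O] D. Oury, *Duality for Joyal's category Θ and homotopy concepts for Θ₂-sets*, PhD thesis, Macquarie University, 2010.

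[R] C. Rezk, *A cartesian presentation of weak n-categories*, Geom. Topol. 14 (2010).
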